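\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amscd}

\title[Localization of non-torsion sheaves]{Bousfield localization of
non-torsion sheaves on formal schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{definition}
\newtheorem*{ex}{Example}
\newtheorem{cosa}[thm]{}

\newcommand{\CA}{\mathcal A}\newcommand{\CB}{\mathcal B}
\newcommand{\CC}{\mathcal C}\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}\newcommand{\CG}{\mathcal G}
\newcommand{\CH}{\mathcal H}\newcommand{\CI}{\mathcal I}
\newcommand{\CJ}{\mathcal J}\newcommand{\CK}{\mathcal K}
\newcommand{\CL}{\mathcal L}\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}\newcommand{\CO}{\mathcal O}
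\newcommand{\CP}{\mathcal P}\newcommand{\CQ}{\mathcal Q}
\newcommand{\CR}{\mathcal R}
\newcommand{\FG}{\mathfrak G}\newcommand{\FS}{\mathfrak S}
\newcommand{\FU}{\mathfrak U}\newcommand{\FX}{\mathfrak X}
\newcommand{\FY}{\mathfrak Y}\newcommand{\FZ}{\mathfrak Z}
\newcommand{\TX}{\widetilde{\FX}}
\newcommand{\D}{\boldsymbol{\mathsf D}}
\newcommand{\LL}{\boldsymbol{\mathsf L}}
\newcommand{\R}{\boldsymbol{\mathsf R}}
\newcommand{\T}{\boldsymbol{\mathsf T}}
\newcommand{\B}{\boldsymbol{\mathsf B}}
\newcommand{\G}{\boldsymbol{\mathsf G}}
\newcommand{\qc}{\mathsf{qc}}\newcommand{\qct}{\mathsf{qct}}
\newcommand{\Ac}{\CA_{\vec{\mathsf c}}}
\newcommand{\Dc}{\D_{\vec{\mathsf c}}}
\newcommand{\ip}{\mathfrak p}\newcommand{\kk}{\kappa}
\newcommand{\cl}[1]{\overline{\{#1\}}}
\newcommand{\lto}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\shom}{\CH\mathit{om}}
\DeclareMathOperator{\sext}{\CE\mathit{xt}}
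\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\spf}{Spf}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\prim}{Prim}
\DeclareMathOperator{\id}{id}

\begin{document}

\begin{abstract}
Let $\FX$ be a noetherian formal scheme. Alonso, Jerem\'{\i}as and Souto
classified the rigid localizing subcategories (the localizing
$\otimes$-ideals) of $\D_\qct(\FX)$ by the subsets of $\FX$. We remove the
torsion hypothesis. In the category $\Dc(\FX)$ of complexes whose homology
sheaves are direct limits of coherent sheaves, the rigid localizing
subcategories correspond to the sets of prime coherent ideals of $\CO_\FX$.
The torsion theorem is the case of sets of open ideals. We also classify the
smashing rigid localizations and the colocalizing coideals of $\Dc(\FX)$, and
the rigid localizing subcategories of the derived category of all
$\CO_\FX$-modules. No assumption of separation, finite dimension or
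algebraizability is made. An example shows that $\Dc(\FX)$ cannot be replaced
by $\D_\qc(\FX)$.
\end{abstract}

\maketitle

\section*{Introduction}

A Bousfield localization discards one part of a triangulated category and keeps
the rest. In a derived category of sheaves one expects geometry to dictate
which parts can be discarded. Neeman \cite{Nct} confirmed this for a noetherian
ring $A$: the localizing subcategories of $\D(A)$ correspond to the subsets of
$\spec A$. Alonso, Jerem\'{\i}as and Souto \cite[Theorem 4.12]{AJS2} globalized
his theorem. They proved that the subsets of a noetherian formal scheme $\FX$
classify the localizing subcategories of $\D_\qct(\FX)$ that are \emph{rigid},
that is, ideals for the tensor product.

Since then the case of usual schemes has been absorbed into tensor triangular
geometry \cite{St, BHS}, and colocalizing subcategories have been classified as
well \cite{Ncs, BCHS, AJLo}. In \cite{AJLo} the noetherian hypothesis on a
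scheme is relaxed to generation of $\D_\qc$ by the residue fields, a property
studied further in \cite{BGS}. On formal schemes, however, the classification
has remained confined to torsion complexes, apart from algebraic cases that
reduce to schemes. This leaves out the structure sheaf and all vector bundles.

In this paper we remove the torsion hypothesis. We work in the category
$\Dc(\FX)$ of complexes whose homology sheaves are direct limits of coherent
sheaves. These sheaves are the coefficients of non-torsion Grothendieck duality
in \cite{dfs}. The category $\Dc(\FX)$ contains $\D_\qct(\FX)$, and it equals
$\D_\qc(\FX)$ if $\FX$ is a scheme. Our main result (Theorem \ref{main}) is
that \emph{for every noetherian formal scheme $\FX$, the rigid localizing
subcategories of $\Dc(\FX)$ are in bijection with the sets of prime coherent
ideals of $\CO_\FX$}. The points of $\FX$ are the open prime ideals, and
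restricting the bijection to them gives back the theorem of \cite{AJS2}.

The known proofs do not carry over. A prime ideal that is not open need not
have a sheaf of residue fields. The problem is not local either, because
restriction to an open subset involves a completion and creates new prime
ideals. Finally, we have no set of compact generators of $\Dc(\FX)$ at our
disposal, and we do not even assume that bounded complexes generate it.

We therefore begin with the derived category $\D(\FX)$ of all
$\CO_\FX$-modules. We show that \emph{its rigid localizing subcategories
correspond to the open subsets of a space $\TX$, whose points are the prime
ideals of the stalks of $\CO_\FX$} (Theorem \ref{all}). The closest earlier
result is Aoki's computation of the spectrum of compact sheaves with constant
coefficients \cite[Theorem II]{Ao}. To descend from $\D(\FX)$ to $\Dc(\FX)$ we
use that coherent sheaves become dualizable at a prime ideal. This handles the
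complexes that are built from sheaves. A telescope of tensor powers then
reaches arbitrary unbounded complexes.

The paper is organized as follows. The first section fixes conventions and
states the results that we quote. The second treats $\D(\FX)$. In the third we
introduce prime ideals and the complexes that replace their residue fields, and
in the fourth we prove the main theorem. The fifth section determines the
smashing rigid localizations (Theorem \ref{smash}) and the colocalizing
coideals (Theorem \ref{coloc}) of $\Dc(\FX)$. The last one explains why the
main theorem is not stated for $\D_\qc(\FX)$. On a smooth affine formal scheme
this category may be stable neither for coproducts nor for tensor products, and
prime ideals fail to classify in any enlargement that repairs these defects.

We do not know whether the rigid localizing subcategories of the smallest such
enlargement are determined by their supports in $\TX$.

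\section{Conventions and background}

\begin{cosa}\label{setup}\textbf{Sheaves.}
Throughout, $\FX$ is a noetherian formal scheme. Its structure sheaf is
coherent, its stalks $\CO_x$ are noetherian, and its coherent ideals satisfy
the ascending chain condition. Its underlying space is that of a noetherian
scheme. In particular each point has finite \emph{height}, the dimension of the
space of its generizations. The symbol $\otimes$ always means the
\emph{derived} tensor product. K-injective resolutions are taken with
injective, hence flasque, terms \cite[Tag 079P]{SP}.

Let $\Ac(\FX)$ be the category of direct limits of coherent $\CO_\FX$-modules.
We use the following facts from \cite[\S\S 1, 3.1 and 3.2]{dfs}. It is a
Grothendieck category, stable in the category of all $\CO_\FX$-modules for
kernels, cokernels, extensions and direct limits. Each of its objects is the
union of its coherent subsheaves and has no higher cohomology on affine open
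subsets. It contains $\CA_\qct(\FX)$, and a sheaf is quasi-coherent if and only
if it lies in $\Ac$ locally.

The complexes with homology in $\Ac(\FX)$ form the subcategory $\Dc(\FX)$ of
$\D(\FX)$. It is stable for $\otimes$. Indeed, Tor sheaves preserve coherence
and commute with direct limits, which settles the bounded-above case, and every
complex is the direct limit of its truncations $\tau^{\le n}$.

By \cite[Appendix A]{HNR}, the complexes in a Grothendieck category with
homology in a Grothendieck subcategory with the above stability properties form
a well generated triangulated category. So $\Dc(\FX)$ is generated by a set and
has products, and every coproduct-preserving $\Delta$-functor defined on it has
a right adjoint \cite[Chapter 8]{Ntc}. Let $Q\colon\D(\FX)\to\Dc(\FX)$ be right
adjoint to the inclusion. The internal hom of $\Dc(\FX)$ is
$[\CF,\CG]:=Q\R\shom(\CF,\CG)$.
\end{cosa}

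\begin{cosa}\label{locsub}\textbf{Localizing subcategories.}
A triangulated subcategory is \emph{localizing} if it is stable for coproducts
and \emph{colocalizing} if it is stable for products. In both cases it is
stable for direct summands. In the derived category of a Grothendieck category,
a localizing subcategory $\CL$ is stable for direct limits of complexes
\cite[Theorems 2.2 and 3.1]{AJS1}. Hence it contains every bounded-below
complex whose homology objects it contains. If $\CL$ is generated by a set,
each $\CF$ lies in a functorial triangle
\[
\gamma\CF\lto\CF\lto\ell\CF\overset{+}{\lto}
\]
with $\gamma\CF\in\CL$ and $\ell\CF\in\CL^\perp$ \cite[Theorem 5.7]{AJS1}.

A localizing subcategory of a tensor triangulated category $\T$ is \emph{rigid}
if it is stable for tensoring with all objects of $\T$. For $\CF\in\Dc(\FX)$,
let $\langle\CF\rangle$ be the localizing subcategory generated by the objects
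$\CF\otimes\CG$ with $\CG\in\Dc(\FX)$. It is the smallest rigid localizing
subcategory of $\Dc(\FX)$ containing $\CF$.

We need three results of Neeman on a noetherian ring $A$.
\begin{itemize}
\item[(N1)] The residue fields $\kk(\ip)$ generate $\D(A)$ as a localizing
subcategory \cite[Theorem 2.8]{Nct}. In particular, $M=0$ if
$M\otimes\kk(\ip)=0$ for all $\ip$.
\item[(N2)] They also generate $\D(A)$ as a colocalizing subcategory
\cite[Corollary 2.8]{Ncs}.
\item[(N3)] If a localization $\ell$ of $\D(A)$ preserves coproducts, then the
set of primes with $\ell\kk(\ip)=0$ is stable for specialization
\cite[Theorem 3.3]{Nct}.
\end{itemize}
\end{cosa}

\begin{cosa}\label{closed}\textbf{Closed embeddings.}
Let $i$ be a map of ringed spaces that is topologically a closed embedding.
Then $i_*$ is exact and preserves coproducts, and the projection map is an
isomorphism
\begin{equation}\label{proj}
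\CF\otimes i_*\CG\cong i_*(\LL i^*\CF\otimes\CG),
\end{equation}
as one sees on stalks. If $i\colon\FZ\to\FX$ is the closed formal subscheme
defined by a coherent ideal, then $\CG\in\Ac(\FZ)$ if and only if
$i_*\CG\in\Ac(\FX)$. So $i_*$ and, by (\ref{proj}), $\LL i^*$ preserve $\Dc$.
\end{cosa}

\section{Supports of arbitrary complexes}

\begin{cosa}\label{fibers}\textbf{Fibers.}
Let $\TX$ be the set of pairs $\xi=(x,\ip)$ with $x\in\FX$ and
$\ip\in\spec\CO_x$, and let $\kk(\xi)$ be the residue field of $\ip$. The
\emph{fibers} and the \emph{support} of $\CF\in\D(\FX)$ are
\[
\CF(\xi):=\CF_x\otimes_{\CO_x}\kk(\xi),\qquad
\supp\CF:=\{\xi\in\TX\mid\CF(\xi)\ne0\}.
\]
The support of a class of complexes is the union of the supports of its
members. Fibers commute with coproducts and tensor products, so
$\supp(\CF\otimes\CG)=\supp\CF\cap\supp\CG$. By (N1), a complex with empty
support is zero. Thus a morphism is invertible if all its fibers are.

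Let $\iota_{x*}M$ be the constant sheaf on $\cl x$ whose value is the
$\CO_x$-module $M$. The functor $\iota_{x*}$ is exact, preserves coproducts,
and is right adjoint to the stalk at $x$. Put $\CK_\xi:=\iota_{x*}\kk(\xi)$. By
adjunction,
\begin{equation}\label{repr}
\Hom_{\D(\FX)}(\CF,\CK_\xi)\cong\Hom_{\kk(\xi)}(H^0(\CF(\xi)),\kk(\xi)).
\end{equation}

For $z\in\cl x$, let $\xi_z\in\TX$ consist of $z$ and the preimage of $\ip$
under $\CO_z\to\CO_x$. We call $S\subset\TX$ \emph{open} if, for each
$\xi=(x,\ip)\in S$, there is a neighborhood $U$ of $x$ such that $\xi_z\in S$
for all $z\in U\cap\cl x$.
\end{cosa}

The next lemma lets us treat unbounded complexes without any bound on the
dimension. Its proof is the argument of Brown and Gersten \cite{BG}.

\begin{lem}\label{bg}
Let $X$ be the space of a noetherian scheme, $Y\subset X$ a subset stable for
generization, and $\CC$ a complex of flasque sheaves whose stalks at the points
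of $Y$ are exact. For $U\subset X$ open, every $s\in H^n\Gamma(U,\CC)$ vanishes
on an open subset of $U$ that contains $U\cap Y$.
\end{lem}

\begin{proof}
Let $V\subset U$ be maximal among the open subsets on which $s$ vanishes. We
prove by induction on $p$, for all $U,n,s,V$ at once, that $V$ contains the
points of $U\cap Y$ of height less than $p$. The case $p=0$ is empty.

Suppose $y\in U\cap Y$ has height $p$ and $y\notin V$. The class $s$ vanishes
on a neighborhood $V'\subset U$ of $y$. As $\CC$ is flasque there is a
Mayer--Vietoris sequence, and $s|_{V\cup V'}$ is the boundary of some
$t\in H^{n-1}\Gamma(V\cap V',\CC)$. By induction, $t$ vanishes on an open set
$W$ containing all the generizations of $y$ that lie in $V\cap V'$. So $y$ is
not in the closure $T$ of $(V\cap V')\setminus W$. Put $V''=V'\setminus T$.
Then $V\cap V''\subset W$, and naturality of the boundary gives
$s|_{V\cup V''}=0$. This contradicts the maximality of $V$.
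\end{proof}

For a field $k$, let $\D(X,k)$ be the derived category of sheaves of $k$-vector
spaces. For $V\subset X$ locally closed, let $k_V$ be the constant sheaf on $V$
extended by zero.

\begin{cor}\label{bgcor}
\begin{enumerate}
\item The functor $\Hom_{\D(\FX)}(\CO_\FX,-)$ preserves coproducts.
\item Let $X$ be as in the lemma and $z\in X$. If $\CG\in\D(X,k)$ has zero
stalk at every proper generization of $z$, then
\[
H^n(\CG_z)\cong\varinjlim_{U\ni z}\Hom(k_{U\cap\cl z},\CG[n]).
\]
\end{enumerate}
\end{cor}

\begin{proof}
(1) Apply the lemma, with $Y=X$, to the cone of a K-injective resolution of a
complex of flasque sheaves. It shows that such a complex computes $\R\Gamma$.
On a noetherian space, direct sums commute with sections and preserve flasque
sheaves.

(2) In view of the exact sequence
$0\to k_{U\setminus\cl z}\to k_U\to k_{U\cap\cl z}\to0$, we must show that
every class in $H^n(U\setminus\cl z,\CG)$ dies on shrinking $U$. By the lemma
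it vanishes on an open set $V$ containing the proper generizations of $z$. The
closure of $U\setminus(\cl z\cup V)$ does not contain $z$, and we remove it
from $U$.
\end{proof}

\begin{prop}\label{gen}
The sheaves $\CK_\xi$ generate $\D(\FX)$ as a localizing subcategory.
\end{prop}

\begin{proof}
We follow the pattern of \cite[Proposition 4.4]{AJS2}. Let $\CL$ be the
subcategory they generate. By (N1) it contains $\iota_{x*}M$ for all
$M\in\D(\CO_x)$. Let $\CI$ be a complex of flasque $\CO_\FX$-modules. For
$W\subset\FX$ stable for specialization, let $\varGamma_W\CI$ be the subcomplex
of sections with support in $W$. The support of a section has finitely many
generic points, so $\varGamma_W\CI$ commutes with directed unions of sets $W$.
Hence there is a maximal $W$ with $\varGamma_W\CI\in\CL$.

If $W\ne\FX$, choose $x\notin W$ with $\cl x$ minimal. Then $W'=W\cup\{x\}$ is
stable for specialization, and the sequence
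\[
0\lto\varGamma_W\CI\lto\varGamma_{W'}\CI\lto
\iota_{x*}(\varGamma_{W'}\CI)_x\lto0
\]
is exact. For surjectivity, represent a germ by a section over $V\ni x$, and
let $T\subset W'$ be the closure of its support. Extend it by zero to
$V\cup(\FX\setminus T)$, and then to $\FX$ by flasqueness. It follows that
$\varGamma_{W'}\CI\in\CL$, a contradiction. So $\CI\in\CL$.
\end{proof}

\begin{lem}\label{const}
Let $X$ be the space of a noetherian scheme and $\CM$ a rigid localizing
subcategory of $\D(X,k)$. Let $T$ be the set of points at which some object of
$\CM$ has a nonzero stalk. Then $\CM$ contains every complex whose stalks
vanish outside $T$.
\end{lem}

\begin{proof}
Let $z\in T$ and take $\CF\in\CM$ with $H^0(\CF_z)\ne0$. On every small enough
neighborhood $U$ of $z$, a given nonzero class is represented by a map
$k_U\to\CF$. A linear form with value $1$ on that class gives a map
$\CF\to k_{\cl z}$. The composite $k_U\to k_{\cl z}$ becomes the identity after
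tensoring with $k_{U\cap\cl z}$. So $k_{U\cap\cl z}$ is a summand of
$\CF\otimes k_{U\cap\cl z}$ and lies in $\CM$.

Let $\CM_0\subset\CM$ be the localizing subcategory generated by the set of
sheaves so obtained, with functors $\gamma$ and $\ell$. If the stalks of $\CG$
vanish outside $T$, so do those of $\ell\CG$. Suppose $\ell\CG\neq0$, and take
$z$ of least height with $(\ell\CG)_z\ne0$. Then $z\in T$, and Corollary
\ref{bgcor}(2) gives $(\ell\CG)_z=0$, which is absurd. So
$\CG\cong\gamma\CG\in\CM$.
\end{proof}

\begin{thm}\label{all}
For a noetherian formal scheme $\FX$, the map $\CL\mapsto\supp\CL$ is a
bijection from the rigid localizing subcategories of $\D(\FX)$ to the open
subsets of $\TX$. Its inverse sends $S$ to
$\{\CF\in\D(\FX)\mid\supp\CF\subset S\}$.
\end{thm}

\begin{proof}
Fix $\xi=(x,\ip)$ and put $X=\cl x$ and $k=\kk(\xi)$. The map
$\CO_\FX\to\CK_\xi$ defines a map of ringed spaces $a\colon(X,k_X)\to\FX$. We
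have $a_*k_X=\CK_\xi$ and
\begin{equation}\label{stalka}
(\LL a^*\CF)_z\cong\CF(\xi_z)\otimes_{\kk(\xi_z)}k\qquad(z\in X).
\end{equation}
If $\xi\in\supp\CF$, a homology sheaf of $\LL a^*\CF$ has a section, over some
open $V\subset X$, with nonzero germ at $x$. Its support is closed in $V$ and
contains $x$, so it is $V$. Thus $\supp\CF$ is open. Conversely, for
$V\subset X$ open, $\supp a_*k_V=\{\xi_z\mid z\in V\}$. So every open subset of
$\TX$ is a union of supports.

It remains to show that $\supp\CG\subset\supp\CL$ implies $\CG\in\CL$. By
Proposition \ref{gen}, applied to $\CO_\FX$, it suffices to show that
$\CG\otimes\CK_\xi\cong a_*\LL a^*\CG$ lies in $\CL$ for each $\xi$. The
subcategory
\[
\CM=\{\CN\in\D(X,k)\mid a_*(\CN\otimes\CN')\in\CL
\text{ for all }\CN'\in\D(X,k)\}
\]
is rigid and localizing. By (\ref{proj}) it contains $\LL a^*\CF$ for all
$\CF\in\CL$. By (\ref{stalka}) and Lemma \ref{const} it contains $\LL a^*\CG$.
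\end{proof}

\begin{rem}
For a usual noetherian scheme $X$, a prime of $\CO_x$ is a generization $y$ of
$x$. So $\widetilde X$ is the disjoint union of the spaces $\cl y$, $y\in X$,
each with its constructible topology.
\end{rem}

\section{Prime ideals on formal schemes}

\begin{cosa}\label{primes}\textbf{Prime ideals.}
A coherent ideal $\CP\ne\CO_\FX$ is \emph{prime} if, for coherent ideals $\CJ$
and $\CJ'$, the inclusion $\CJ\CJ'\subset\CP$ implies $\CJ\subset\CP$ or
$\CJ'\subset\CP$. Let $\prim(\FX)$ be the set of prime ideals, and $V(\CJ)$ the
set of those containing $\CJ$. A subset is \emph{stable for specialization} if
it contains $V(\CP)$ whenever it contains $\CP$. We have
$\prim(\spf A)=\spec A$. On a usual scheme the prime ideals are those of the
integral closed subschemes. Hence, in general, the open prime ideals correspond
to the points of $\FX$.

For $\xi=(x,\ip)$, let $\pi(\xi)$ be the largest coherent ideal $\CJ$ with
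$\CJ_x\subset\ip$. It is prime, so we get a map
\[
\pi\colon\TX\lto\prim(\FX).
\]
For $z\in\cl x$ and $\CJ$ coherent we have $\CJ_x=\CJ_z\CO_x$, and therefore
$\pi(\xi_z)=\pi(\xi)$.

We say that $\FX$ is \emph{prime} if its zero ideal is prime. In that case the
elements of $\pi^{-1}(0)$ are called \emph{generic}. The closed formal
subscheme $i\colon\FZ\to\FX$ defined by $\CP\in\prim(\FX)$ is prime. Under the
inclusion $\widetilde\FZ\subset\TX$ its generic elements are those of
$\pi^{-1}(\CP)$, and $(\LL i^*\CF)(\xi)=\CF(\xi)$ for $\xi\in\widetilde\FZ$.
\end{cosa}

\begin{lem}\label{minimal}
Let $\CP\in\prim(\FX)$. If $\ip\subset\CO_x$ is a minimal prime over $\CP_x$,
then $\pi(x,\ip)=\CP$. In particular, $\pi$ is surjective.
\end{lem}

\begin{proof}
Put $\CJ=\pi(x,\ip)\supset\CP$. For some $n$ we have
$(\CJ_x^n)_\ip\subset(\CP_x)_\ip$. So the stalk of the coherent ideal
$\CJ'=(\CP:\CJ^n)$ is not contained in $\ip$, and $\CJ'\not\subset\CP$. Since
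$\CJ'\CJ^n\subset\CP$, we get $\CJ\subset\CP$.
\end{proof}

\begin{lem}\label{flat}
Suppose that $\FX$ is prime.
\begin{enumerate}
\item For each coherent sheaf $\CE$ there is an integer $r$, its \emph{rank},
such that $(\CE_x)_\ip$ is free of rank $r$ for every generic $(x,\ip)$.
\item For $\xi$ generic, $\CG\mapsto\CG(\xi)$ is an exact functor from
$\Ac(\FX)$ to vector spaces. It kills $\CG$ if and only if all coherent
subsheaves of $\CG$ have rank zero.
\item For $\xi$ generic and $\CF\in\Dc(\FX)$, we have
$H^n(\CF(\xi))\cong(\CH^n\CF)(\xi)$, naturally in $\CF$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $r\ge0$ be least such that the Fitting ideal $\mathrm{Fit}_r(\CE)$ is
nonzero. This ideal is coherent, so it becomes the unit ideal in $(\CO_x)_\ip$
for every generic $(x,\ip)$. As $\mathrm{Fit}_{r-1}(\CE)=0$, we get (1). It
follows that $(\CG_x)_\ip$ is flat for all $\CG\in\Ac(\FX)$, which gives (2).
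The Tor spectral sequence then gives (3) for $\CF$ bounded above. In general,
pass to the direct limit of the $\tau^{\le m}\CF$.
\end{proof}

\begin{cor}\label{sat}
For any $\FX$, the support of an object of $\Dc(\FX)$ is a union of fibers of
$\pi$.
\end{cor}

\begin{proof}
Apply parts (2) and (3) of the lemma to $\LL i^*\CF$, where $i$ is the closed
embedding defined by a prime ideal.
\end{proof}

For $\CF\in\Dc(\FX)$ we put $\sigma(\CF):=\pi(\supp\CF)$, and likewise for a
class of objects. By the corollary,
$\sigma(\CF\otimes\CG)=\sigma(\CF)\cap\sigma(\CG)$.

\begin{cosa}\label{idem}\textbf{Algebraic supports.}
We now construct idempotent triangles in the sense of \cite{BF}. Let
$W\subset\prim(\FX)$ be stable for specialization. The coherent ideals $\CJ$
with $V(\CJ)\subset W$ are stable for products. Taking the limit over them, for
an injective resolution $\CO_\FX\to\CI$, define
\[
e_W:=\varinjlim_\CJ\shom(\CO_\FX/\CJ,\CI),\qquad f_W:=\CI/e_W.
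\]
The homology sheaves of $e_W$ are $\varinjlim\sext^n(\CO_\FX/\CJ,\CO_\FX)$. So
$e_W\to\CO_\FX\to f_W\overset{+}{\to}$ is a triangle in $\Dc(\FX)$. We claim
that
\begin{equation}\label{suppe}
\sigma(e_W)=W,\qquad\sigma(f_W)=\prim(\FX)\setminus W.
\end{equation}

Any map from an ideal of $\CO_x$ to $\CI^n_x$ spreads to a map from a coherent
ideal on a neighborhood of $x$. By Baer's criterion, $\CI_x$ is therefore an
injective resolution of $\CO_x$. Hence $(e_W)_x$ is the direct limit of the
local cohomology complexes $\Gamma_{\CJ_x}\CI_x$. Each is isomorphic in
$\D(\CO_x)$ to a stable Koszul complex. Its fiber at $\xi=(x,\ip)$ maps
isomorphically to $\kk(\xi)$ if $\CJ\subset\pi(\xi)$, and is zero otherwise. If
$\pi(\xi)\in W$, the ideals $\CJ\subset\pi(\xi)$ are cofinal in the limit. If
not, none of them occurs. This proves (\ref{suppe}).

It follows that, for $\CF,\CG\in\D(\FX)$,
\begin{equation}\label{orth}
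\supp\CF\subset\pi^{-1}W,\quad\supp\CG\cap\pi^{-1}W=\emptyset
\quad\Longrightarrow\quad\Hom(\CF,\CG)=0.
\end{equation}
Indeed, $\CG\to\CG\otimes f_W$ is invertible, and its composite with any map
$\CF\to\CG$ factors through $\CF\otimes f_W=0$.
\end{cosa}

\begin{cosa}\label{rat}\textbf{Substitutes for the residue fields.}
If $\FZ$ is a prime formal scheme, put $\CR_\FZ:=f_W$, where $W$ is the set of
its nonzero prime ideals. The map $\CO_\FZ\to\CR_\FZ$ is invertible on generic
fibers, and the other fibers of $\CR_\FZ$ vanish. These properties determine
$\CR_\FZ$, since two complexes that have them are isomorphic to their tensor
product.

For $\CP\in\prim(\FX)$, with closed embedding $i\colon\FZ\to\FX$, put
$\CR_\CP:=i_*\CR_\FZ$. If $W'=V(\CP)\setminus\{\CP\}$, the characterization
just given shows that $\LL i^*f_{W'}\cong\CR_\FZ$. So
$\CR_\CP\cong(\CO_\FX/\CP)\otimes f_{W'}$, and therefore
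$\sigma(\CR_\CP)=\{\CP\}$.
\end{cosa}

\begin{prop}\label{genR}
A rigid localizing subcategory $\CL$ of $\Dc(\FX)$ that contains every
$\CR_\CP$ is equal to $\Dc(\FX)$.
\end{prop}

\begin{proof}
Otherwise $\CO_\FX\notin\CL$, and there is a maximal coherent ideal $\CJ$ with
$\CO_\FX/\CJ\notin\CL$. A coherent sheaf $\CE$ killed by a coherent ideal
$\CJ'\supsetneq\CJ$ is a summand of $\CE\otimes\CO_\FX/\CJ'$, so it lies in
$\CL$. If $\CJ$ were not prime, there would be ideals $\CJ_1,\CJ_2\supsetneq\CJ$
with $\CJ_1\CJ_2\subset\CJ$. Then $\CJ_1/\CJ$ and $\CO_\FX/\CJ_1$ would lie in
$\CL$, and so would $\CO_\FX/\CJ$.

Thus $\CJ$ is prime. With the notation of \ref{rat} we have a triangle
\[
i_*e_W\lto\CO_\FX/\CJ\lto\CR_\CJ\overset{+}{\lto}.
\]
Its first term is bounded below, and its homology sheaves are direct limits of
coherent sheaves killed by ideals strictly larger than $\CJ$. So it lies in
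$\CL$. Hence $\CO_\FX/\CJ\in\CL$, a contradiction.
\end{proof}

\begin{ex}
On a usual integral scheme $\CR$ is the sheaf of rational functions. In general
it is far from being a field. Let $\FX$ be a formal deformation over
$\mathbb C[[t]]$ of a projective K3 surface with Picard group $\mathbb Z$,
chosen so that the generator does not lift to first order. Then $\FX$ is prime,
its Picard group is trivial and $\Gamma(\FX,\CO_\FX)=\mathbb C[[t]]$. The
stalks are regular, so the double dual of a nonzero coherent ideal $\CJ$ is an
invertible ideal, hence is generated by a power of $t$. Therefore
\[
\CH^0(\CR_\FX)=\varinjlim\shom(\CJ,\CO_\FX)=\CO_\FX[1/t].
\]
The stalks of this sheaf at closed points are rings of dimension two.
\end{ex}

\section{Localizing subcategories and sets of prime ideals}

\begin{cosa}\label{generic}\textbf{Generic complexes.}
Up to and including Proposition \ref{tele} we assume that $\FX$ is prime. Write
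$\CR=\CR_\FX$ and $\CF^\circ=\CF\otimes\CR$. Let $\G\subset\D(\FX)$ be the
rigid localizing subcategory of all complexes supported in $\pi^{-1}(0)$. It is
monoidal with unit $\CR$. The functor $(-)^\circ$ takes values in $\G$,
preserves tensor products, and inverts every map that is invertible on generic
fibers.

Let $\B\subset\G\cap\Dc(\FX)$ be the localizing subcategory generated by the
objects $\CE^\circ$ with $\CE$ coherent. By \ref{locsub} it contains
$\CF^\circ$ for every bounded-below $\CF\in\Dc(\FX)$. By Lemma \ref{flat} we
have
$\CE_1^\circ\otimes\CE_2^\circ\cong(\CH^0(\CE_1\otimes\CE_2))^\circ$, so $\B$
is stable for tensor products.

For $\CE$ coherent, put $\CE^*:=\shom(\CE,\CO_\FX)^\circ\in\B$. Evaluation
gives a map $\varepsilon\colon\CE^*\otimes\CE^\circ\to\CR$. In the diagram
\[
\CO_\FX\lto\shom(\CE,\CE)\longleftarrow\CE\otimes\shom(\CE,\CO_\FX)
\]
the second map is invertible on generic fibers, by Lemma \ref{flat}(1). So we
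also get a map $\eta\colon\CR\to\CE^\circ\otimes\CE^*=\CE\otimes\CE^*$. At a
generic $\xi$, the maps $\varepsilon$ and $\eta$ are the evaluation and
coevaluation of the vector space $\CE(\xi)$.
\end{cosa}

\begin{lem}\label{dual}
For $\CE$ coherent and $\CF,\CG\in\G$, there are natural isomorphisms
\begin{align*}
\Hom(\CF\otimes\CE^\circ,\CG)&\cong\Hom(\CF,\CG\otimes\CE^*),\\
\Hom(\CF\otimes\CE^*,\CG)&\cong\Hom(\CF,\CG\otimes\CE^\circ).
\end{align*}
Moreover, $\Hom(\CE^\circ,-)$ preserves coproducts in $\G$.
\end{lem}

\begin{proof}
The endomorphisms $(1\otimes\varepsilon)(\eta\otimes1)$ of $\CE^\circ$ and
$(\varepsilon\otimes1)(1\otimes\eta)$ of $\CE^*$ are the identity on all
fibers, so they are invertible. In each line of the statement, $\eta$ and
$\varepsilon$ define maps in both directions. Their two composites are induced
by these automorphisms, so both maps are bijective. Using (\ref{orth}), we get
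\[
\Hom(\CE^\circ,\CG)\cong\Hom(\CR,\CG\otimes\CE^*)
\cong\Hom(\CO_\FX,\CG\otimes\CE^*),
\]
and the last assertion follows from Corollary \ref{bgcor}(1).
\end{proof}

The next proof descends along a right adjoint by means of a projection formula.
This is a familiar device for compactly generated tensor categories; see
\cite{BCHS, BHSZ}.

\begin{prop}\label{descent}
If $\CN\in\B$ is nonzero, then $\CR\in\langle\CN\rangle$.
\end{prop}

\begin{proof}
Let $\gamma$ and $\ell$ be the functors associated to $\B$. They preserve $\G$.
By Lemma \ref{dual}, the subcategory $\B^\perp\cap\G$ is stable for coproducts
and for tensoring with the objects $\CE^\circ$. Hence it is stable for
tensoring with all objects of $\B$. So, for objects $\CG\in\G$, the triangles
$\gamma\CG\to\CG\to\ell\CG\overset{+}{\to}$ remain localization triangles when
we take their coproducts or tensor them with $\CN$. Thus $\gamma$ preserves
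coproducts in $\G$, and
\[
\gamma(\CN\otimes\CG)\cong\CN\otimes\gamma\CG\in\langle\CN\rangle
\qquad(\CG\in\G).
\]

Therefore $\{\CG\in\G\mid\gamma\CG\in\langle\CN\rangle\}$ is a localizing
subcategory, and it contains $\CN\otimes\CF\cong\CN\otimes\CF^\circ$ for every
$\CF\in\D(\FX)$. These objects generate a rigid localizing subcategory of
$\D(\FX)$. Its support is $\supp\CN$, which equals $\pi^{-1}(0)$ by Corollary
\ref{sat}. By Theorem \ref{all} it contains $\CR$. We conclude that
$\CR\cong\gamma\CR\in\langle\CN\rangle$.
\end{proof}

To reach the objects outside $\B$ we use a telescope of tensor powers, a
construction borrowed from the proofs of tensor nilpotence theorems
(\emph{cf.} \cite{HS}). Here the point is to compare the telescopes of the two
truncations of a complex.

\begin{prop}\label{tele}
If $\CF\in\Dc(\FX)$ has a nonzero generic fiber, then $\langle\CF\rangle$
contains a nonzero object of $\B$. Consequently $\CR\in\langle\CF\rangle$.
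\end{prop}

\begin{proof}
After a shift, Lemma \ref{flat} provides a coherent subsheaf
$\CE\subset\CH^0\CF$ of positive rank. Put
\[
\CB:=\tau^{\ge0}\CF\otimes\CE^*\in\B,\qquad
\CC:=(\tau^{<0}\CF)[1]\otimes\CE^*.
\]
The truncation triangle gives a map $d\colon\CB\to\CC$ whose cone
$\CF[1]\otimes\CE^*$ lies in $\langle\CF\rangle$. The map
$\CE\to\CH^0\CF\to\tau^{\ge0}\CF$ gives
\[
u\colon\CR\overset{\eta}{\lto}\CE\otimes\CE^*\lto\CB.
\]
Let $\xi$ be generic. Then $u(\xi)\ne0$, since it corresponds to the inclusion
of $\CE(\xi)\ne0$ in $H^0(\CF(\xi))$. On the other hand $(du)(\xi)=0$, since
$H^0(\CC(\xi))=0$ by Lemma \ref{flat}(3).

Consider the commutative diagram
\[
\begin{CD}
\CB @>1\otimes u>> \CB^{\otimes2} @>1\otimes u>> \CB^{\otimes3} @>>> \cdots\\
@VdVV @Vd^{\otimes2}VV @Vd^{\otimes3}VV\\
\CC @>1\otimes du>> \CC^{\otimes2} @>1\otimes du>> \CC^{\otimes3} @>>> \cdots
\end{CD}
\]
and let $\CN\in\B$ be the homotopy colimit of the upper row. The maps of that
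row are injective on the homology of the fibers at $\xi$, so $\CN\neq0$. The
maps of the lower row vanish on all fibers. So its homotopy colimit has empty
support and is zero. This means that $1-\mathrm{shift}$ is an automorphism of
$\bigoplus\CC^{\otimes n}$.

Each $d^{\otimes n}$ is a composite of maps $1\otimes d\otimes1$, so the cone
of $\bigoplus d^{\otimes n}$ lies in $\langle\CF\rangle$. The maps with cone in
$\langle\CF\rangle$ have the two-out-of-three property, and
$\bigoplus d^{\otimes n}$ commutes with $1-\mathrm{shift}$. Hence the cone of
$1-\mathrm{shift}$ on $\bigoplus\CB^{\otimes n}$, which is $\CN$, lies in
$\langle\CF\rangle$. The last assertion follows from Proposition \ref{descent}.
\end{proof}

\begin{thm}\label{main}
For a noetherian formal scheme $\FX$, the map $\CL\mapsto\sigma(\CL)$ is a
bijection from the rigid localizing subcategories of $\Dc(\FX)$ to the subsets
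of $\prim(\FX)$. Its inverse sends $Z$ to
\[
\CL_Z:=\{\CF\in\Dc(\FX)\mid\sigma(\CF)\subset Z\},
\]
which is the smallest rigid localizing subcategory containing $\CR_\CP$ for all
$\CP\in Z$.
\end{thm}

\begin{proof}
The subcategory $\CL_Z$ is rigid and localizing. Since
$\sigma(\CR_\CP)=\{\CP\}$, we have $\sigma(\CL_Z)=Z$.

Let $\CL$ be a rigid localizing subcategory and $Z=\sigma(\CL)$, so that
$\CL\subset\CL_Z$. Let $\CP\in Z$, with closed embedding $i\colon\FZ\to\FX$,
and choose $\CF\in\CL$ with $\CP\in\sigma(\CF)$. By Proposition \ref{tele},
$\CR_\FZ\in\langle\LL i^*\CF\rangle$. By (\ref{proj}), the functor $i_*$ takes
$\langle\LL i^*\CF\rangle$ into $\langle\CF\rangle$. Hence $\CR_\CP\in\CL$.

Now let $\CG\in\CL_Z$. The objects $\CN\in\Dc(\FX)$ with $\CN\otimes\CG\in\CL$
form a rigid localizing subcategory. It contains $\CR_\CP$ for $\CP\in Z$ by
what we have just seen, and for $\CP\notin Z$ because then
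$\CR_\CP\otimes\CG=0$. By Proposition \ref{genR} it contains $\CO_\FX$, so
$\CG\in\CL$. Thus $\CL=\CL_Z$. The last assertion is the case where $\CL$ is
generated by the $\CR_\CP$ with $\CP\in Z$.
\end{proof}

\begin{cor}\label{functor}
Each rigid localizing subcategory of $\Dc(\FX)$ is the kernel of a Bousfield
localization.
\end{cor}

\begin{proof}
As a localizing subcategory, $\CL_Z$ is generated by the objects
$\CR_\CP\otimes\CG$, where $\CP\in Z$ and $\CG$ runs over a generating set of
$\Dc(\FX)$. Apply \ref{locsub}.
\end{proof}

\begin{rem}
Theorem \ref{main} contains \cite[Theorem 4.12]{AJS2}. Indeed, $\D_\qct(\FX)$
is a rigid localizing subcategory of $\Dc(\FX)$ with unit
$\CO'_\FX=\R\varGamma'_\FX\CO_\FX$ \cite[1.2]{AJS2}. The Koszul computation of
\ref{idem} shows that $\sigma(\CO'_\FX)$ is the set of open primes, that is, of
points of $\FX$. For $\CF\in\D_\qct(\FX)$ we have
$\CF\otimes\CG\cong\CF\otimes(\CO'_\FX\otimes\CG)$. So a localizing subcategory
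of $\D_\qct(\FX)$ is rigid there if and only if it is rigid in $\Dc(\FX)$.
\end{rem}

\section{Smashing localizations and colocalizing subcategories}

In this section orthogonals and products are taken in $\Dc(\FX)$. We first
extend the description of smashing localizations in \cite[Theorem 5.3]{AJS2}.

\begin{thm}\label{smash}
Let $Z\subset\prim(\FX)$, and let $\gamma$ and $\ell$ be the functors on
$\Dc(\FX)$ associated to $\CL_Z$. The following are equivalent:
\begin{enumerate}
\item The set $Z$ is stable for specialization.
\item There is a natural isomorphism $\ell\CF\cong\CF\otimes\ell\CO_\FX$.
\item The functor $\ell$ commutes with coproducts.
\end{enumerate}
In this case $\gamma\CF\cong\CF\otimes e_Z$ and $\ell\CF\cong\CF\otimes f_Z$,
and $\CL_Z^\perp=\CL_{\prim(\FX)\setminus Z}$.
\end{thm}

\begin{proof}
If (1) holds, then (\ref{suppe}) and (\ref{orth}) show that
$\CF\otimes e_Z\to\CF\to\CF\otimes f_Z\overset{+}{\to}$ is the localization
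triangle. This gives (2) and the final assertions. Clearly (2) implies (3).

Assume (3), so that $\CL_Z^\perp$ is localizing, and let $Y$ be the complement
of $Z$. Let $\CP\in Y$, with closed embedding $i\colon\FZ\to\FX$. For
$\CF\in\CL_Z$ and $\CG\in\Dc(\FX)$ we have
\[
\Hom(\CF,\CG\otimes\CR_\CP)\cong
\Hom(\LL i^*\CF,\LL i^*\CG\otimes\CR_\FZ)=0
\]
by (\ref{orth}) on $\FZ$. So $\CL_Y\subset\CL_Z^\perp$. The functor $\ell$
kills $\CL_Z$ and fixes $\CL_Y$, and these two subcategories generate
$\Dc(\FX)$. Hence $\ell\CO_\FX\in\CL_Y$. It follows that
$\sigma(\ell\CO_\FX)=Y$ and $\gamma\CO_\FX\otimes\ell\CO_\FX=0$.

For each $x$, the functor $-\otimes(\ell\CO_\FX)_x$ is therefore a localization
of $\D(\CO_x)$ that preserves coproducts. By (N3), the set
$\{\ip\mid\pi(x,\ip)\in Z\}$ is stable for specialization. Let
$\CP\subset\CP'$ be primes with $\CP\in Z$. Choose $(x,\ip')$ over $\CP'$, and
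a prime $\ip\subset\ip'$ minimal over $\CP_x$. Then $\pi(x,\ip)=\CP$ by Lemma
\ref{minimal}, so $\CP'\in Z$.
\end{proof}

\begin{cosa}\textbf{Cogenerators.}
A colocalizing subcategory of $\Dc(\FX)$ is a \emph{coideal} if it is stable
for $[\CF,-]$ for all $\CF\in\Dc(\FX)$. Put $\CQ_\xi:=Q\CK_\xi$. By
(\ref{repr}), it represents the functor on $\Dc(\FX)$ that sends $\CF$ to the
dual of $H^0(\CF(\xi))$. This has the following consequence.
\begin{itemize}
\item[$(*)$] If $u\colon\CF\to\CG$ is a map in $\Dc(\FX)$ and $H^0(u(\xi))$ is
injective, then every map $\CF\to\CQ_\xi$ factors through $u$.
\end{itemize}
\end{cosa}

\begin{lem}\label{cogen}
The objects $\CQ_\xi$ generate $\Dc(\FX)$ as a colocalizing subcategory.
\end{lem}

\begin{proof}
Let $\CC$ be the colocalizing subcategory of $\D(\FX)$ generated by the
$\CK_\xi$. Since $Q$ preserves products, it suffices to show that
$\Dc(\FX)\subset\CC$. By (N2), $\CC$ contains all $\iota_{x*}M$. So it contains
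the injective sheaves $\prod_x\iota_{x*}I_x$, where $I_x$ is an injective
$\CO_x$-module. A bounded-below complex has a bounded-below resolution by such
sheaves. The resolution is the homotopy limit of its bounded stupid
truncations, so it lies in $\CC$. Finally, the homology sheaves of
$\CF\in\Dc(\FX)$ are acyclic on a basis of open sets. By
\cite[Proposition 3.13]{Sp}, $\CF$ is then the homotopy limit in $\D(\FX)$ of
the $\tau^{\ge-n}\CF$.
\end{proof}

\begin{lem}\label{comin}
Let $\CM\in\Dc(\FX)$ and $\CP=\pi(\xi)$. If $[\CR_\CP,\CM]\ne0$, then $\CQ_\xi$
is a direct summand of $[\CG,\CM]$ for some $\CG\in\Dc(\FX)$.
\end{lem}

\begin{proof}
Let $i\colon\FZ\to\FX$ be defined by $\CP$, and let $i^\times$ be right adjoint
to $i_*\colon\Dc(\FZ)\to\Dc(\FX)$. By adjunction and (\ref{proj}), we have
$[i_*\CG,\CM]\cong i_*[\CG,i^\times\CM]$, and $i_*$ takes the object $\CQ_\xi$
of $\FZ$ to that of $\FX$. So we may assume that $\FX$ is prime and $\CP=0$. We
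use the notation of \ref{generic} and write $\CQ=\CQ_\xi$.

Let $v\colon\CO_\FX\to\CQ$ correspond to the identity of $\kk(\xi)$. Then
$v(\xi)\ne0$, so $\CR\in\langle\CQ\rangle$ by Proposition \ref{tele}. As
$[\CR,\CM]\ne0$, it follows that $\CM':=[\CQ,\CM]\ne0$. Let $W$ be the set of
nonzero primes. The functor represented by $\CQ$ vanishes on $\CL_W$, so
$\sigma(\CQ)=\{0\}$ by Theorem \ref{smash}. Thus tensoring with $\CQ$ kills
$\CL_W$, and $\CM'\in\CL_W^\perp$. Hence $\sigma(\CM')=\{0\}$ and
$\CM'(\xi)\ne0$.

By $(*)$, the map $v\otimes1\colon\CQ\to\CQ\otimes\CQ$ has a retraction $\mu$.
The composite
\[
\CM'\otimes\CQ\otimes\CQ\xrightarrow{1\otimes\mu}\CM'\otimes\CQ\lto\CM
\]
is adjoint to a retraction of $1\otimes v\colon\CM'\to\CM'\otimes\CQ$. This
retraction is in turn adjoint to a map $a\colon\CQ\to\CN:=[\CM',\CM']$. The
identity of $\CM'$ factors through $1\otimes av$, so $(av)(\xi)\ne0$.

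By Lemma \ref{flat}(3), every map $\tau^{<0}\CQ\to\CQ$ is zero, so
$\tau^{<0}\CQ=0$. A coherent subsheaf $\CE\subset\CH^0\CQ$ of positive rank
therefore gives a map $\CE\to\CQ$. The composite
\[
w_\CE\colon\CO_\FX\lto\CR\overset{\eta}{\lto}\CE\otimes\CE^*
\lto\CQ\otimes\CE^*
\]
is nonzero at $\xi$. By $(*)$ there is a map
$b_\CE\colon\CQ\otimes\CE^*\to\CQ$ with $b_\CE w_\CE=v$. Let
$c_\CE\colon\CQ\to[\CE^*,\CN]$ be adjoint to $ab_\CE$. Then $av$ factors
through $(c_\CE|_\CE)\otimes1_{\CE^*}$, so $c_\CE|_\CE$ is nonzero at $\xi$.
Taking all such $\CE$ together, we get
\[
c\colon\CQ\lto\prod_\CE[\CE^*,\CN]\cong
\Big[\bigoplus_\CE\CE^*\otimes\CM'\otimes\CQ,\ \CM\Big].
\]
The kernel of $\CH^0(c)$ contains no coherent subsheaf of positive rank. So
$H^0(c(\xi))$ is injective by Lemma \ref{flat}, and $c$ has a retraction by
$(*)$.
\end{proof}

\begin{thm}\label{coloc}
The map $Z\mapsto\CL_Z^\perp$ is a bijection from the subsets of $\prim(\FX)$
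to the colocalizing coideals of $\Dc(\FX)$.
\end{thm}

\begin{proof}
By Theorem \ref{main}, $\CL_Z^\perp$ consists of the objects $\CM$ with
$[\CR_\CP,\CM]=0$ for all $\CP\in Z$. It is a colocalizing coideal. It
determines $Z$, because ${}^\perp(\CL_Z^\perp)=\CL_Z$ by Corollary
\ref{functor}.

Let $\CC$ be a colocalizing coideal, and let $Z$ be the set of $\CP$ such that
$[\CR_\CP,-]$ vanishes on $\CC$. Then $\CC\subset\CL_Z^\perp$. Let
$\CP\notin Z$. If $\pi(\xi)=\CP$, then $\CQ_\xi\in\CC$ by Lemma \ref{comin}. If
$\pi(\xi)\ne\CP$, then $[\CR_\CP,\CQ_\xi]=0$. In both cases
$[\CR_\CP,\CQ_\xi]\in\CC$. By Lemma \ref{cogen}, $[\CR_\CP,\CM]\in\CC$ for
every $\CM\in\Dc(\FX)$.

Now let $\CM\in\CL_Z^\perp$. The objects $\CG$ with $[\CG,\CM]\in\CC$ form a
rigid localizing subcategory that contains all the $\CR_\CP$. By Proposition
\ref{genR} it contains $\CO_\FX$, so $\CM\in\CC$.
\end{proof}

\section{General quasi-coherent sheaves}

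Yekutieli observed that quasi-coherent sheaves on a formal scheme might fail to
be stable for direct limits \cite[\S3]{Y}. In rigid geometry, pathologies of
this kind were found by Gabber; see \cite[\S2.1]{Co}. In the following example
the pathology is already visible on supports.

\begin{cosa}\label{spiral}\textbf{The graph of a multivalued function.}
Let $\FX=\spf\mathbb Q[u,v,w][[t]]$, with the $t$-adic topology, and let
$g=v(v-u+u^2)$. The plane curve $g=0$ is the union of a line $C'$ and a
parabola $C''$, which meet at $c_0=(0,0)$ and $c_1=(1,0)$. Let $\FS$ be the
completion of the plane along this curve. The closed formal subscheme
$\FY\subset\FX$ given by $t=g$ is $\FS\times\mathbf A^1$, with coordinate $w$
on the second factor. Both $\FS$ and $\FY$ are affine and regular.

Put $\FS_0=\FS\setminus\{c_1\}$ and $\FS_1=\FS\setminus\{c_0\}$, and let
$\FY_j$ be the preimage of $\FS_j$. The intersection $\FS_0\cap\FS_1$ has two
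connected components. Since $H^1(\FS,\CO_\FS)=0$, there are functions $\phi_j$
on $\FS_j$ such that $\phi_1-\phi_0$ is $0$ on the component along $C'$ and $1$
on the component along $C''$. For $n\in\mathbb Z$, let
$\FG_{j,n}\subset\FY_j$ be the graph $w=\phi_j+n$. For fixed $j$ these graphs
are pairwise disjoint. On $\FY_0\cap\FY_1$ we have $\FG_{1,n}=\FG_{0,n}$ over
$C'$ and $\FG_{1,n}=\FG_{0,n+1}$ over $C''$. So the two sheaves
$\bigoplus_n\CO_{\FG_{j,n}}$ glue to a quasi-coherent sheaf $\CF$ on $\FY$.
\end{cosa}

\begin{lem}\label{notsat}
Let $\FU\subset\FY$ be an open subset that meets both lines
$\{c_j\}\times\mathbf A^1$. Then $\supp(\CF|_\FU)$ is not a union of fibers of
$\pi\colon\widetilde\FU\to\prim(\FU)$. In particular,
$\CF|_\FU\notin\Ac(\FU)$.
\end{lem}

\begin{proof}
If $y$ lies on one of the graphs, then $\CF_y=\CO_{\FY,y}/\ip_y$ is isomorphic
to a local ring of $\FS$. So $\ip_y$ is a nonzero principal prime of the domain
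$\CO_{\FY,y}$. The element $\theta(y):=(y,\ip_y)$ belongs to $\supp\CF$, and
$(y,0)$ does not. The generization maps between the local rings of $\FS$ are
flat, hence injective. So $\theta(y)_z=\theta(z)$ for every specialization $z$
of $y$.

Let $p_n\in\FG_{0,n}$ and $q_n\in\FG_{1,n}$ be the points over $c_0$ and $c_1$.
They lie in $\FU$ for all large $n$. The points $p_n$ and $q_n$ have a common
generization on the graphs, over $C'$. So do $q_n$ and $p_{n+1}$, over $C''$.
By \ref{primes}, the prime $\CP=\pi(\theta(p_n))$ is independent of $n$ for
large $n$.

Choose a connected affine open subset $\spf B\subset\FU\cap\FY_0$ that meets
$\{c_0\}\times\mathbf A^1$. It contains $p_n$ for large $n$, and $B$ is a
noetherian domain. By flatness, the preimages in $B$ of the primes $\ip_{p_n}$
have height at most one. They are pairwise distinct, because the $n$-th
contains $w-\phi_0-n$. All of them contain $\Gamma(\spf B,\CP)$, so this ideal
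is zero. Lemma \ref{minimal} now gives $\pi(p_n,0)=\CP=\pi(\theta(p_n))$, which
proves the first assertion. The second follows from Corollary \ref{sat}.
\end{proof}

\begin{prop}
Let $\FX=\spf\mathbb Q[u,v,w][[t]]$.
\begin{enumerate}
\item The subcategory $\D_\qc(\FX)\subset\D(\FX)$ is stable neither for
coproducts nor for tensor products.
\item Let $\T\subset\D(\FX)$ be a localizing subcategory that contains
$\D_\qc(\FX)$ and is stable for tensor products. Then the map
$\CL\mapsto\pi(\supp\CL)$ is not injective on the rigid localizing
subcategories of $\T$.
\end{enumerate}
\end{prop}

\begin{proof}
Regard the sheaf $\CF$ of \ref{spiral} as a quasi-coherent sheaf on $\FX$. Its
stalks are finitely generated, so this does not change its support.

(1) Let $\CF_1,\CF_2,\dots$ be the translates of $\CF$ by the elements of
$\mathbb Q^2$, acting on $(u,v)$. Any nonempty open subset $\FU\subset\FX$
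meets both lines associated with some $\CF_n$. Then
$\CF_n|_\FU\notin\Ac(\FU)$, by Lemma \ref{notsat} and \ref{closed}. As
$\Ac(\FU)$ is stable for summands, $\bigoplus\CF_n$ is not quasi-coherent. The
complexes $\bigoplus\CF_n[n]$ and $\bigoplus\CO_\FX[-n]$ lie in $\D_\qc(\FX)$,
but their tensor product has $\bigoplus\CF_n$ as its homology in degree zero.

(2) Let $S=\supp\CF$. The objects of $\T$ supported in $S$ form a rigid
localizing subcategory, and so do those supported in $\pi^{-1}\pi(S)$. Both are
sent to $\pi(S)$. By Lemma \ref{notsat} there is a prime $\CP\in\pi(S)$ with
$\pi^{-1}(\CP)\not\subset S$. Then $\CR_\CP$ lies in the second subcategory and
not in the first.
\end{proof}

\end{document}
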